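\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Long runs of integers with distinct numbers of divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F(X)$ be the greatest number of consecutive integers in $[1,X]$ whose numbers of divisors are pairwise distinct. We show that
$$F(X)\geq\left(\frac{2\pi^2}{3}-o(1)\right)\frac{\ln X}{(\ln\ln X)^3\ln\ln\ln X}.$$
We also show that $[1,X]$ contains $X^{1-o(1)}$ such runs of length $(\ln X)^c$ if and only if $c<1$.

The exponent of $\ln X$ in the lower bound of Erd\H{o}s and Mirsky was $1/2$.
\end{abstract}

\section{Introduction}

Let $d(n)$ be the number of positive divisors of $n$. Write $N(X,k)$ for the number of integers $n$ with $0\le n\le X-k$ such that $d(n+1),\ldots,d(n+k)$ are pairwise distinct, and $F(X)$ for the largest $k$ with $N(X,k)>0$. In 1952 P.~Erd\H{o}s and L.~Mirsky \cite{EM} proved that
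\[
\frac{\sqrt{\ln X}}{\ln\ln X}\ll F(X)\le\exp\left(O\left(\frac{\sqrt{\ln X}}{\ln\ln X}\right)\right).
\]
They expected the true size of $F(X)$ to be a power of $\ln X$; see also \cite[B18]{Guy}. According to the account in \cite{Bl}, Erd\H{o}s later asserted that the lower bound can be raised to $(\ln X)^{1-o(1)}$, and A.~Beker reduced the upper bound to $\exp((\ln X)^{1/3+o(1)})$. We know of no published proof of Erd\H{o}s's assertion.

Here we prove a stronger form of that assertion, with an explicit constant which we expect to be sharp. We also determine the power of $\ln X$ at which such runs cease to be plentiful.

\begin{theorem}\label{lower}
Fix $0<\theta<1$ and put
\[
k=\left\lfloor\theta\cdot\frac{2\pi^2}{3}\cdot\frac{\ln X}{(\ln\ln X)^3\ln\ln\ln X}\right\rfloor .
\]
Then $N(X,k)\ge X^{1-\theta-o(1)}$ as $X\to+\infty$. In particular,
\begin{equation}\label{main}
F(X)\geq\left(\frac{2\pi^2}{3}-o(1)\right)\frac{\ln X}{(\ln\ln X)^3\ln\ln\ln X}.
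\end{equation}
\end{theorem}

\begin{theorem}\label{upper}
Fix an integer $r\ge1$, and let $q$ be the $(r+1)$-st prime. There is a constant $C=C(r)$ such that
\[
N(X,k)\le X^{2/q+o(1)}\qquad\text{for all }k\ge C\left(\frac{\ln X}{\ln\ln X}\right)^{r}.
\]
\end{theorem}

Thus $N(X,\lfloor(\ln X)^c\rfloor)$ equals $X^{1-o(1)}$ for $0<c<1$ and is at most $X^{2/3+o(1)}$ for $c\ge1$. It is $O(X^\varepsilon)$ once $c$ is large in terms of $\varepsilon$. We cannot remove these exceptional runs, so the conjectured bound $F(X)\le(\ln X)^{O(1)}$ remains open.

\section{Main result}

The letters $p$ and $q$ denote primes. For a natural number $m$ let $A(m)$ be the sum of its prime factors, counted with multiplicity. For an integer $k\ge2$ put
\[
L=\ln k,\qquad \kappa=\frac{3}{2\pi^2},
\]
and let $E$ be the least integer with $2^E\ge8k$. Call a natural number \emph{rough} if it has no prime factor $p\le E$, and write $d_E(m)$ for the largest rough divisor of $d(m)$.

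The lower bound rests on the following general proposition, which lets us prescribe $d_E$ on $k$ consecutive integers.

\begin{proposition}\label{prescribe}
Let $m_1,\ldots,m_k$ be distinct rough numbers. Put $S=\sum_jA(m_j)$, and let $P$ be the $S$-th prime exceeding $k$. There are integers $a$ and $M$ with $0\le a<M\le P^S$ and the following property. For every integer
\[
T\ge16k^2(2M)^{1/(E-1)},
\]
at least $T/2$ of the numbers $n=a+tM$, $0\le t<T$, satisfy
\[
d_E(n+j)=m_j\qquad(1\le j\le k).
\]
\end{proposition}

\begin{proof}
Write each $m_j$ as a product $\prod_iq_{j,i}$ of primes, repetitions being allowed. There are at most $S$ pairs $(j,i)$, so we can attach to them distinct primes $p_{j,i}\in(k,P]$. Put
\[
M=\prod_{j,i}p_{j,i}^{\,q_{j,i}}.
\]
Then $M\le P^S$. Also $M>k$, because some $m_j$ exceeds $1$. Define $a\in[0,M)$ by the congruences
\[
a+j\equiv p_{j,i}^{\,q_{j,i}-1}\pmod{p_{j,i}^{\,q_{j,i}}}.
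\]

Let $n\equiv a\pmod M$. A prime larger than $k$ divides at most one of $n+1,\ldots,n+k$. Hence
\[
n+j=u_j\prod_ip_{j,i}^{\,q_{j,i}-1},\qquad (u_j,M)=1,
\]
and $d(n+j)=m_jd(u_j)$. If no $E$-th power of a prime divides $u_j$, then $d(u_j)$ is a product of integers not exceeding $E$, and so $d_E(n+j)=m_j$.

It remains to count the $t\in[0,T)$ for which $p^E\mid a+tM+j$ with some $j\le k$ and some $p\nmid M$. For fixed $j$ and $p$ these $t$ lie in one residue class modulo $p^E$. Moreover $p^E\le TM+k\le2TM$. Their total number is therefore at most
\[
kT\sum_pp^{-E}+k(2TM)^{1/E}.
\]
Since $E\ge4$, we have
\[
\sum_pp^{-E}\le2^{-E}+\int_2^\infty u^{-E}\,du\le2^{1-E}\le\frac1{4k},
\]
so the first term is at most $T/4$. The second is at most $T/4$ as soon as $T^{E-1}\ge2M(4k)^E$, which follows from the hypothesis on $T$.
\end{proof}

Marking $d(n+j)$ by means of a prescribed prime power is an idea which, as we recall it, goes back to \cite{EM}. Removing unwanted higher powers of primes by a count over a short family of translates, instead of enlarging the modulus, is a device used by A.~B.~Kalmynin and S.~V.~Konyagin \cite{KK}.

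If the $m_j$ are the first $k$ primes exceeding $E$, then $\ln M\ll k^2\ln^2k$, and one obtains the order of the Erd\H{o}s--Mirsky bound. Composite $m_j$ are much cheaper. The size of $E$ also matters. Because $E\to\infty$, only $M^{o(1)}$ translates are needed, and yet almost nothing is lost by insisting that the $m_j$ be rough.

To see this, let $R(s)$ be the number of $m\ge1$ with $A(m)\le s$. It equals the total number of partitions into primes of the integers in $[0,s]$. G.~H.~Hardy and S.~Ramanujan \cite{HR} proved that the logarithm of the number of partitions of $s$ into primes is asymptotic to $2\pi\sqrt{s/(3\ln s)}$. Hence $\ln R(s)$ has the same asymptotics, and for fixed $\lambda>0$
\begin{equation}\label{HR}
R(\lambda\kappa L^2\ln L)=k^{\sqrt\lambda+o(1)}\qquad(k\to\infty).
\end{equation}

\begin{lemma}\label{modulus}
The numbers $m_j$ in Proposition \ref{prescribe} can be chosen so that
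\[
\ln M\le(\kappa+o(1))\,kL^3\ln L\qquad(k\to\infty).
\]
\end{lemma}

\begin{proof}
Fix $\lambda>1$ and put $s=\lambda\kappa L^2\ln L$. Let $q_1<\ldots<q_\nu$ be the primes up to $E$, so that $\nu\asymp L/\ln L$.

We first count the numbers $m=\prod q_i^{a_i}$ with $A(m)\le s$. Their exponents satisfy $\sum ia_i\le s$. The cubes $(a_1,\ldots,a_\nu)+[0,1)^\nu$ are disjoint and lie in the simplex $y_i\ge0$, $\sum iy_i\le s+\nu^2$. So the number of these $m$ is at most
\[
\frac{(s+\nu^2)^\nu}{(\nu!)^2}\le\left(\frac{e^2(s+\nu^2)}{\nu^2}\right)^{\nu}
=\exp\left(O\left(\frac{L\ln\ln L}{\ln L}\right)\right)=k^{o(1)},
\]
where we used $s/\nu^2\ll(\ln L)^3$.

Every integer counted by $R(s)$ is the product of such an $m$ and a rough number $m'$ with $A(m')\le s$. By \eqref{HR}, there are at least $k^{\sqrt\lambda-o(1)}\ge k$ rough numbers with $A(m')\le s$ when $k$ is large.

Take for the $m_j$ the $k$ rough numbers with the least values of $A$. Then $S\le ks$. Also $P$ is at most the $(S+k)$-th prime, so $\ln P\le(1+o(1))L$. Thus
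\[
\ln M\le S\ln P\le(\lambda\kappa+o(1))\,kL^3\ln L .
\]
This holds for every $\lambda>1$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
For the given $k$ we have $\kappa kL^3\ln L=(\theta+o(1))\ln X$. Lemma \ref{modulus} therefore gives $M\le X^{\theta+o(1)}$, and
\[
T=\lfloor(X-k)/M\rfloor\ge X^{1-\theta-o(1)}.
\]
As $E\to\infty$, we have $16k^2(2M)^{1/(E-1)}=X^{o(1)}$, so Proposition \ref{prescribe} applies with this $T$. It gives at least $T/2$ integers $n$ with $0\le n<TM\le X-k$ for which the numbers $d_E(n+j)$ are distinct. For these $n$ the numbers $d(n+j)$ are distinct too. Letting $\theta\to1$ gives \eqref{main}.
\end{proof}

For estimates in the opposite direction we need to know that small primes have little effect on most integers of an interval.

\begin{lemma}\label{small}
For $0<\varepsilon<1$ there is $K=K(\varepsilon)$ such that the following holds for all large $k$ and all $n\ge0$. Apart from at most $\varepsilon k$ exceptions, each of $n+1,\ldots,n+k$ is a product $buw$ of pairwise coprime factors, where $b\le K$, the number $u$ is squarefree, and all prime factors of $w$ exceed $k$.
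\end{lemma}

\begin{proof}
Fix an integer $y\ge3/\varepsilon$ and an integer $B$ with $y2^{-B}\le\varepsilon/3$. Let $k\ge y$. Discard the multiples of $p^B$ for $p\le y$ and the multiples of $p^2$ for $y<p\le k$. For large $k$ this removes at most
\[
y(k2^{-B}+1)+k/y+\pi(k)\le\varepsilon k
\]
numbers. For each remaining number let $b$, $u$ and $w$ be its parts composed of the primes in $[2,y]$, $(y,k]$ and $(k,\infty)$ respectively. We may take $K=(y!)^B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Put $h=q-1\ge2$ and $Z=\ln X/\ln\ln X$. Let $K=K(1/4)$ and $C=2^{r+2}K$. Since $N(X,k)$ does not increase with $k$, we may assume that $k=\lceil CZ^r\rceil$.

Suppose that $m\le X$ is $h$-free, that is, not divisible by the $h$-th power of a prime. Then $d(m)$ is composed of primes not exceeding $h$, which are the first $r$ primes. Wigert's bound $\max_{m\le X}d(m)\le2^{(1+o(1))Z}$ (see \cite[Theorem 317]{HW}) leaves at most $2Z$ possibilities for the exponent of each of them. So $d$ takes at most $(2Z)^r$ values on such $m$.

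Let $n$ be counted by $N(X,k)$, and apply Lemma \ref{small} with $\varepsilon=1/4$. If $n+j=buw$ and $w$ is $h$-free, then $d(n+j)=d(b)d(uw)$ lies in a set of at most $K(2Z)^r\le k/4$ values. Each value occurs at most once in the run. Hence at least $k/2$ of the numbers $n+j$ are divisible by $p^h$ for some $p>k$. Different $j$ give different primes.

Put $l=\lceil CZ\rceil\le k$, and cover the run by $\lceil k/l\rceil\le2k/l$ blocks of $l$ consecutive integers lying inside it. One block $n'+1,\ldots,n'+l$ contains at least $l/4$ of these numbers. The corresponding primes have product at least $l^{l/4}\ge X^{1/q}$, and each of them is at most $X^{1/h}\le X^{2/q}$. Some of them therefore have a product $D$ with
\begin{equation}\label{range}
X^{1/q}\le D\le X^{2/q}.
\end{equation}
Indeed, if one of the primes is at least $X^{1/q}$, we take it alone. Otherwise we multiply them together until the product first reaches $X^{1/q}$.

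The number $D$ is squarefree and its prime factors exceed $l$. Let $\omega(D)$ be the number of these factors. For given $D$, the integer $n'\in[0,X]$ lies in one of $l^{\omega(D)}$ residue classes modulo $D^h$. By \eqref{range}, each class contains at most
\[
\frac X{D^h}+1\le\frac{X^{1-(q-2)/q}}{D}+\frac{X^{2/q}}D=\frac{2X^{2/q}}D
\]
integers of $[0,X]$. Each $n'$ arises from at most $k$ values of $n$. As $D\le X$, for any fixed $\eta\in(0,1)$ we obtain
\begin{align*}
N(X,k)&\le2kX^{2/q}\sum_D\frac{l^{\omega(D)}}{D}
\le2kX^{2/q+\eta}\prod_{p>l}\left(1+\frac l{p^{1+\eta}}\right)\\
&\le2kX^{2/q+\eta}\exp(l^{1-\eta}/\eta)=X^{2/q+\eta+o(1)}.
\end{align*}
Since $\eta$ is arbitrary, the theorem follows.
\end{proof}

Finally we show that the constant in \eqref{main} cannot be improved by a better choice of progression. Let $d^*(m)$ be the odd part of $d(m)$. Our construction makes the numbers $d^*(n+j)$ distinct, and we can find how often this happens. The analogous question for runs of non-squarefree numbers was treated by G.~Grimmett \cite{Gr} and X.~Jiang \cite{Ji}.

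Write $v_p(m)$ for the exponent of $p$ in $m$, and put
\[
W(m)=\sum_{p>k}\max(v_p(m)-1,0).
\]

\begin{lemma}\label{weight}
Fix $0<\varepsilon<1/2$, let $k$ be large, and put $s=(1-\varepsilon)\kappa L^2\ln L$. Suppose that no value occurs more than $V$ times among $d^*(n+1),\ldots,d^*(n+k)$. Then
\[
\#\{j\le k:\ W(n+j)\le s\}\le\varepsilon k+VK(\varepsilon)k^{1-\varepsilon/4}.
\]
\end{lemma}

\begin{proof}
For odd $m$ let $A'(m)=\sum_qv_q(m)(q-2)$. This function is completely additive. We have $A'(1)=0$, and $A'(m)\le A(m)-2\le m-2$ for $m\ge3$. Thus $A'(d^*(p^e))\le e-1$ for all $e\ge1$. If $n+j=buw$ as in the proof of Lemma \ref{small}, then
\[
d^*(n+j)=d^*(b)d^*(w),\qquad A'(d^*(w))\le W(n+j).
\]
So it is enough to show that at most $k^{1-\varepsilon/4}$ odd numbers $m$ satisfy $A'(m)\le s$.

Fix an integer $B>2$ with $(1-\varepsilon)/(1-2/B)\le1-\varepsilon/2$. The exponents in $m$ of the primes $q\le B$ can be chosen in at most $(s+1)^B=k^{o(1)}$ ways. The remaining part $m'$ of $m$ satisfies
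\[
A(m')\le\frac{s}{1-2/B}\le(1-\varepsilon/2)\kappa L^2\ln L.
\]
By \eqref{HR} it can be chosen in at most $k^{\sqrt{1-\varepsilon/2}+o(1)}$ ways. This suffices, since $\sqrt{1-\varepsilon/2}<1-\varepsilon/4$.
\end{proof}

\begin{theorem}\label{density}
Let $\mathcal A_k$ be the set of $n\ge0$ for which $d^*(n+1),\ldots,d^*(n+k)$ are pairwise distinct. As $k\to\infty$, the upper and lower densities of $\mathcal A_k$ are both of the form
\[
\exp\left(-\left(\frac3{2\pi^2}+o(1)\right)k(\ln k)^3\ln\ln k\right).
\]
\end{theorem}

\begin{proof}
The number $d^*(m)$ determines $d_E(m)$. So Proposition \ref{prescribe} shows that the lower density is at least $1/(2M)$, and Lemma \ref{modulus} gives the required lower bound.

For the upper bound, fix $\varepsilon$ and $s$ as in Lemma \ref{weight} and take $V=1$. For large $k$, every $n\in\mathcal A_k$ satisfies
\begin{equation}\label{heavy}
\sum_{j\le k}W(n+j)\ge U,\qquad\text{where }U=(1-2\varepsilon)ks.
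\end{equation}
Let $Y>k$. The $n$ for which $p^2\mid n+j$ with some $j\le k$ and $p>Y$ have upper density $O(k/Y)$. For all other $n$ the left side of \eqref{heavy} equals
\[
\sum_{k<p\le Y}\max(e_p-1,0),\qquad e_p=\max_{j\le k}v_p(n+j).
\]
The condition that this sum be at least $U$ is periodic in $n$. By the Chinese remainder theorem, its density can be computed by treating the $e_p$ as independent random variables with $\mathbb P(e_p\ge i)=kp^{-i}$ for $i\ge1$. Markov's inequality bounds this density by
\begin{align*}
(k/2)^{-U}\prod_{k<p\le Y}\Bigl(1+\sum_{i\ge2}kp^{-i}(k/2)^{i-1}\Bigr)
&\le(k/2)^{-U}\prod_{p>k}\Bigl(1+\frac{k^2}{p^2}\Bigr)\\
&\le(k/2)^{-U}e^k.
\end{align*}
Letting $Y\to\infty$, we see that the upper density of $\mathcal A_k$ is at most
\[
\exp\bigl(-((1-2\varepsilon)(1-\varepsilon)\kappa+o(1))\,kL^3\ln L\bigr).
\]
It remains to let $\varepsilon\to0$.
\end{proof}

\begin{remark}
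By Theorem \ref{density}, a progression with a fixed positive proportion of its terms in $\mathcal A_k$ has modulus at least $\exp((\kappa-o(1))kL^3\ln L)$. Hence Lemma \ref{modulus} is optimal.

Lemma \ref{weight} also gives an explicit form of Beker's bound. In a run counted by $N(X,k)$, each odd part occurs at most $V=1+\ln X/\ln2$ times. If $\ln k\ge(\ln X)^{1/4}$, then $V=k^{o(1)}$, so some $j$ has $W(n+j)>s$, and $X\ge k^s$. Therefore
\[
F(X)\le\exp\left(\left((2\pi^2+o(1))\frac{\ln X}{\ln\ln X}\right)^{1/3}\right).
\]

We expect the lower bound \eqref{main} to be the truth, for the following heuristic reason. In a model where consecutive integers factor independently, an integer has more than $(\ln k)^4$ prime factors too rarely to be useful when $k=(\ln X)^{1+o(1)}$. The power of $2$ in $d(n+j)$ then multiplies the number of available values by only $k^{o(1)}$. Runs should thus disappear when the density in Theorem \ref{density} falls below $1/X$. This predicts that \eqref{main} is an asymptotic equality.
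\end{remark}

\end{document}
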